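\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

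\title{Summation formulae for determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Getz's summation formula for quadrics to the varieties of symmetric, alternating, Hermitian, or arbitrary square matrices of bounded rank. The entries lie in a number field or in a division algebra over one. The size, the rank and the test function are arbitrary. Each boundary term is computed in terms of Koecher zeta functions on a transversal slice, and these are expanded into convergent sums over rational points. For the matrix varieties we also show that the boundary term at a point depends only on the germ at that point of a function on the open stratum. The proof evaluates the regularized theta lift of the trivial representation of a classical group of any rank. Quadrics correspond to the group $\SL_2$.
\end{abstract}

\maketitle
\tableofcontents

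\section{Introduction}\label{sec:intro}

Let $F$ be a number field with adele ring $\A$, and let $D$ be a finite dimensional division algebra over $F$. Fix integers $k,n\geq 0$. We consider a group $H$ acting on a vector space $W$, together with an $H$-invariant quadratic map $\mu:W^n\to J$, of one of two types.

\begin{enumerate}
\item[(I)] The algebra $D$ has an involution $*$, and $F$ is the field of central elements fixed by $*$. The space $W$ is a right $D$-vector space of dimension $k$ with a nondegenerate $\epsilon$-Hermitian form $\langle\,,\,\rangle$, where $\epsilon=\pm1$. Its isometry group is $H$. The space $J$ consists of the $\epsilon$-Hermitian $n\times n$ matrices, and $\mu(w)=(\langle w_i,w_j\rangle)$.
\item[(II)] The center of $D$ is $F$, and $H=\GL_k(D)$ acts on $W=M_{1\times k}(D)\oplus M_{k\times1}(D)$. Thus $W^n=M_{n\times k}(D)\oplus M_{k\times n}(D)$. We take $J=M_n(D)$ and $\mu(x,y)=xy$.
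\end{enumerate}
Let $X\subset J$ be the variety of matrices of rank at most $k$, and let $X^\circ$ be the locus of rank exactly $k$. Put
$$
\Xi:=\mu(W^n)\subset X(F),\qquad \Xi^\circ:=\Xi\cap X^\circ(F).
$$
The determinant and Pfaffian hypersurfaces are examples of such $X$.

To include all the quadrics of \cite{Getz} we allow a twist. Let $V_0$ be an anisotropic quadratic space of dimension $2p$ over $F$. We require $V_0=0$ unless $W$ is a symplectic space over $F$. Set
$$
\nu:=\frac{2\dim_F\{x\in D:x^*=-\epsilon x\}}{\dim_FD}\ \text{ in type I},\qquad \nu:=1\ \text{ in type II}.
$$
So $\nu=0,1,2$ for orthogonal, unitary and symplectic groups respectively. Throughout the paper we assume
\begin{equation}\label{range}
n+p>k-2+\nu.
\end{equation}
This is automatic for $k<n$, hence whenever $X\neq J$.

\subsection{A summation formula}
Fix a nontrivial character $\psi$ of $F\backslash\A$. In type I let $r$ be the Witt index of $W$. Our space of test functions is
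$$
\cS:=\cS\big((V_0^r\oplus W^n)_\A\big),
$$
where the variable in $V_0^r$ is omitted if $V_0=0$. It carries the representation $\omega$ of $H(\A)$ that is the Weil representation in the first variable and the linear action in the second. Let $\cF_i$ be the Fourier transform in the $i$th copy of $W$. It is taken with the self-dual measure and the pairing $\psi(\tr_{D/F}\langle\,,\,\rangle)$ in type I, or $\psi(\tr_{D/F}(xy'+x'y))$ in type II. It commutes with $\omega$. Put $\cF_X:=\cF_1\cdots\cF_n$.

For $\xi=\mu(w)\in\Xi^\circ$ define
\begin{equation}\label{I}
I(f)(\xi):=\int_{H(\A)}\sum_{x\in V_0^r}\omega(h)f(x,w)\,dh.
\end{equation}
The boundary terms involve two more operators. To $\xi\in\Xi$ of rank $j$ we attach data of the same type with $(k,n)$ replaced by $(k-j,n-j)$. They describe a slice transversal to the stratum through $\xi$. If $\cS_\xi$ is the corresponding space of test functions, then integration along an orbit gives a map
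$$
d_\xi:\cS\longrightarrow\cS_\xi;
$$
see \eqref{dxi}. Next, each of the spaces $\cS$ and $\cS_\xi$ has a linear form $c$. In type I it is
\begin{equation}\label{c}
c(f):=\sum_{a=0}^r\CT_{z=0}\ \kappa_a(z)\,Z_a(f_a,s_a-p+z),\qquad s_a:=k-a-1+\nu.
\end{equation}
Here $\CT$ is the constant term of a Laurent series. The function $f_a$ is obtained by averaging $f$ over a compact group and restricting to tuples in an isotropic subspace of dimension $a$; see \eqref{fa}. The function $Z_a$ is the Koecher zeta function \eqref{Z}, and $\kappa_a(z)$ is the volume factor \eqref{kappa}. In type II the form $c$ is given by \eqref{cII}.

\begin{thm}\label{thm:main}
Let $\cF$ be any product of the transforms $\cF_i$. For every $f\in\cS$,
$$
\sum_{\xi\in\Xi^\circ}I(f)(\xi)+\sum_{\xi\in\Xi-\Xi^\circ}c(d_\xi f)
=\sum_{\xi\in\Xi^\circ}I(\cF f)(\xi)+\sum_{\xi\in\Xi-\Xi^\circ}c(d_\xi\cF f).
$$
All four sums converge absolutely.
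\end{thm}

Proposition \ref{prop:koecher} expands each $Z_a$ as an absolutely convergent sum, over chains of rational covectors, of explicit integrals. Thus the only analytic continuation needed to write down a boundary term is that of Tate integrals.

Suppose that $W$ is a symplectic plane, $n=\ell+1$ and $\cF=\cF_n$. Then Theorem \ref{thm:main} becomes Getz's formula \cite[Theorem 1.1]{Getz} for the quadric in the sum of $V_0$ and $\ell$ hyperbolic planes, and \eqref{range} says that this sum has dimension at least $4$. We check this in \S\ref{sec:quadrics}, where we also note a term missing from the statement in \cite{Getz}.

For an example of higher degree, let $W$ be symplectic with $k=4$, $n=6$ and $V_0=0$. Then $X$ is the Pfaffian cubic in $15$ variables. At a matrix of rank $2$ the slice is the Pl\"ucker quadric. The origin contributes $\meas([H])f(0)$ and two Koecher zeta values, those of $Z_1(f_1,s)$ at $4$ and of $Z_2(f_2,s)$ at $3$.

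\subsection{Functions on the open stratum}
Assume $V_0=0$ and $k<n$. Then \eqref{I} makes sense for adelic $w$ with $\mu(w)\in X^\circ(\A)$. Extending by zero we obtain a function $I(f)$ on $X^\circ(\A)$. If $D$ is commutative, or in type II, the first sum in Theorem \ref{thm:main} is the sum of $I(f)$ over all of $X^\circ(F)$, by the Hasse principle. Let $v$ be either a finite place or the set of all infinite places, and let $I_v$ be the local analogue of $I$.

\begin{thm}\label{thm:local}
Assume $V_0=0$ and $k<n$.
\begin{enumerate}
\item The transforms $\cF_i$ descend to the function space $\cS(X(\A)):=I(\cS)$. Each term $c(d_\xi f)$ depends only on $I(f)$.
\item Let $f=f_v\otimes f^v$. If $I_v(f_v)$ vanishes at all points of $X^\circ(F_v)$ in some neighborhood of $\xi$, then $c(d_\xi f)=0$.
\end{enumerate}
\end{thm}

Hence Theorem \ref{thm:main} is an identity for functions on $X^\circ(\A)$. All boundary terms on its left side vanish if $I_v(f_v)$ has compact support in $X^\circ(F_v)$ for a single $v$.

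The closest earlier results concern cones with an isolated singularity. Besides \cite{Getz}, Gurevich and Kazhdan \cite{GK} treat the cones attached to minimal representations of types $D$ and $E$ over function fields. Hsu \cite{Hsu} proves that for split quadrics Getz's formula depends only on $I(f)$, and describes its boundary terms by germs. Our varieties have a chain of singular strata of any length. They correspond to small representations that are in general not minimal; see \cite{DS,KS} for these representations.

There are also general frameworks for integrating a Poisson summation formula over a group. Levy \cite{Levy} uses truncation. Sakellaridis \cite{Sak} defines regularized evaluation maps at semisimple points of a quotient stack by passing to slices, provided no critical exponents occur. The arrangement of our boundary terms follows his picture. The contribution here is to compute all of the terms and to prove that their sum is invariant under the Fourier transform.

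Up to linear isomorphisms preserving rank, the spaces $J$ include all special central simple Jordan algebras of degree at least $3$. Our method does not reach the exceptional Jordan algebra. We also prove nothing outside the range \eqref{range} or for $V_0$ of odd dimension.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
As in \cite{Getz}, we start from the theta function
$$
\Theta_f(h):=\sum_{x\in V_0^r}\sum_{w\in W^n}\omega(h)f(x,w)
$$
on $[H]:=H(F)\backslash H(\A)$. It does not change when $f$ is replaced by $\cF f$. We regularize its integral by a Hecke operator rather than by truncation. This device is taken from Ichino \cite{Ichino}, who follows Kudla and Rallis \cite{KR}; the convergent case goes back to Weil \cite{Weil}. So the existence of the regularized integral is not new. The regularized Siegel--Weil formula relates it to residues of Siegel Eisenstein series, whose singular Fourier coefficients are known to involve Koecher zeta functions \cite{Miz}. We do not use that relation.

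We split the integral according to the value $\xi$ of $\mu(w)$. The term $\xi=0$ is a sum over isotropic subspaces of $W$, and an induction on their dimension shows that it can be unfolded. For other $\xi$ the regularized function need not remain regularized on the slice. We get around this by changing $f$ within its class of coinvariants at one place.

Notation is fixed in \S\ref{sec:prelim}, and Koecher zeta functions are expanded in \S\ref{sec:koecher}. The regularized integral is constructed in \S\ref{sec:reg} and computed in \S\ref{sec:origin} and \S\ref{sec:proof}. These sections deal with type I; the changes for type II are in \S\ref{sec:II}. Theorem \ref{thm:local} is proved in \S\ref{sec:schwartz}. We return to quadrics in \S\ref{sec:quadrics} and derive an asymptotic expansion in \S\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}
Until \S\ref{sec:II} the data are of type I. Regard $G_a:=\GL_a(D)$ as a group over $F$. For $m\in G_a(\A)$ let $|m|$ be the module of $m$ acting on $D_\A^a$. Positive real numbers are embedded diagonally at the infinite places. Write $\psi_D:=\psi\circ\tr_{D/F}$.

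Choose mutually orthogonal hyperbolic pairs $e_i,e_{-i}$ in $W$ for $1\le i\le r$. For $0\leq a\leq r$ let $R_a$ be the span of $e_1,\dots,e_a$. Let $W_a$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm a}$, and let $H_a$ be its isometry group. The stabilizer of $R_a$ is $P_a=U_a(G_a\times H_a)$. Its unipotent radical $U_a$ is an extension of $\mathrm{Hom}_D(W_a,R_a)$ by the $(-\epsilon)$-Hermitian $a\times a$ matrices. Hence the modular character of $P_a(\A)$ is $|m|^{s_a}$. By Witt's theorem $H(F)$ is transitive on totally isotropic subspaces of each dimension.

Call $W$ \textbf{split quadratic} if $\nu=0$ and $k=2r>0$. For $a\ge1$ we have $s_a>a-1$, except that $s_r=r-1$ in the split quadratic case. The quotient $[H_a]$ has finite volume, except when $W$ is split quadratic and $a=r-1$.

\subsection{The Weil representation}
Suppose $V_0\ne0$, and let $\chi$ be the discriminant character of $V_0$. We write $\chi(m)$ for $\chi(\det m)$, and we put $\chi=1$ if $V_0=0$. We use the Schr\"odinger model $\rho$ of the Weil representation of $H(\A)$ on $\cS(V_{0,\A}^r)$. In it
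$$
\rho(m)\varphi(x)=\chi(m)|m|^p\varphi(xm)\qquad(m\in G_r(\A)),
$$
and $U_r(\A)$ multiplies $\varphi(x)$ by the character determined by the Gram matrix of $x$. The functional $\varphi\mapsto\sum_x\varphi(x)$ is $H(F)$-invariant. By definition $\omega(h)f(\cdot,w)=\rho(h)\big(f(\cdot,h^{-1}w)\big)$.

\subsection{Normalization of measures}
Fix Haar measures on $H(\A)$ and on the $G_a(\A)$. Adelic quotients of unipotent groups have measure $1$. Fix a compact subgroup $K$, of measure $1$, such that $H(\A)=P_a(\A)K$ for all $a$. For $h=umh_ag\in U_a(\A)G_a(\A)H_a(\A)K$ put $\tau_a(h):=\log|m|$. Normalize $dh_a$ by
$$
dh=|m|^{-s_a}\,du\,dm\,dh_a\,dg.
$$
Let $\kappa_a:=\meas([H_a])$ when this is finite.

If $W$ is split quadratic we take for $K$ the standard maximal compact subgroup attached to the basis $e_{\pm i}$. An element of $H_{r-1}(\A)$ is then the product of some $\diag(t,t^{-1})$ and an element of $K$; let $\lambda:=\log|t|$. The function $|\lambda|$ is defined on $[H_{r-1}]$. It pushes the measure forward to a multiple of Lebesgue measure on $[0,\infty)$, and we call this multiple $\kappa_{r-1}$. Now define
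\begin{equation}\label{kappa}
\kappa_a(z):=\begin{cases}0&\text{if $V_0\neq0$ and $a<r$},\\
\kappa_a/z&\text{if $W$ is split quadratic and $a=r-1$},\\
\kappa_a&\text{otherwise}.\end{cases}
\end{equation}
Identify $R_a^n$ with $M_{a\times n}(D)$, and for $f\in\cS$ put
\begin{equation}\label{fa}
f_a(y):=\int_K\omega(g)f(0,y)\,dg\qquad(y\in M_{a\times n}(D_\A)).
\end{equation}

\subsection{Estimates}
Given a lattice $\Lambda$ in a vector space and an integer $M\geq 1$, we say that an adelic Schwartz function has \textbf{level} $M$ if in the finite variable it is supported on $M^{-1}\widehat\Lambda$ and invariant under $M\widehat\Lambda$. Let $\|\phi\|_i$ be the supremum over the finite variable of the $i$th Archimedean Schwartz norm. These norms make the functions of level $M$ a Fr\'echet space. Continuity will mean continuity at each level.

\begin{lem}\label{lem:est}
Let $\Phi$ be a Schwartz function on $M_{N_1\times a}(D_\A)\oplus M_{a\times N_2}(D_\A)$, with $a\ge1$, and let $\sigma\in\RR$. Then
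$$
\int_{[G_a],\,|m|\le1}\ \sum_{x}\sum_{\rk y=a}|\Phi(xm,m^{-1}y)|\,|m|^{-\sigma}dm
$$
is bounded by a continuous seminorm of $\Phi$. The same holds over $|m|\geq1$ if the rank condition is imposed on $x$ instead of $y$. If $N_1=0$ and $\sigma$ is large, the displayed integral converges over all of $[G_a]$.
\end{lem}

\begin{proof}
By reduction theory we may take $m=\diag(t_1,\dots,t_a)g$, with $t_i\in\RR_{>0}$ and $g$ in a compact set. Every row of $y$ is nonzero. So there is a constant $C$ such that the double sum is
$$
\ll_A\prod_i\max(1,t_i)^C\min(1,t_i)^A
$$
for every $A$. If $|m|\le1$ then $\max t_i\ll(\min t_i)^{1-a}$, and the first claim follows. The second is symmetric to it. The last follows from the same bound on choosing $\sigma$ large and then $A$ larger.
\end{proof}

\section{Koecher zeta functions}\label{sec:koecher}

Let $Y$ be a left $D$-vector space of dimension $N$. For $\phi\in\cS(Y_\A^a)$ and $\mathrm{Re}(s)$ large put
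\begin{equation}\label{Z}
Z_a^Y(\phi,s):=\int_{[G_a]}\sum_{y}\phi(m^{-1}y)\chi(m)|m|^{-s}dm,
\end{equation}
where $y$ runs over the linearly independent $a$-tuples in $Y$. This is an adelic form of the series of \cite{Koecher}. We have $Z_0^Y(\phi,s)=\phi\in\CC$, and $Z^Y_a=0$ if $a>N$. We drop $Y$ when it is the space $D^n$ of row vectors, and we do not indicate restriction of $\phi$ to a subspace.

Suppose $a,N\geq1$, and write $Y=Y'\oplus De$. Let $K_a$ be a maximal compact subgroup of $G_a(\A)$, and let $\phi^\natural(y):=\int_{K_a}\phi(gy)\chi(g)dg$. The measure on $K_a$ is chosen so that
\begin{equation}\label{iwa}
d\big(g\diag(t,m')u\big)=|t|^{a-1}|m'|^{-1}dg\,d^\times t\,dm'\,du,
\end{equation}
where $u$ is in the unipotent radical of the standard parabolic of type $(1,a-1)$. For $\eta\in\mathrm{Hom}_D(Y',D)$ and $y'\in (Y'_\A)^{a-1}$ define
$$
\phi_{\eta,s}(y'):=\int_{D_\A^\times}\Big(\int_{Y'_\A}\phi^\natural(te+x,y')\psi_D(t^{-1}\eta(x))\,dx\Big)\chi(t)|t|^{s+a-N}d^\times t.
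$$
For $\eta=0$ this is a Tate integral. For $\eta\neq0$ we will see that it converges for all $s$. The following expansion is of a classical kind; compare \cite{Terras}.

\begin{prop}\label{prop:koecher}
The function $Z_a^Y(\phi,s)$ is meromorphic on $\CC$, and
\begin{equation}\label{rec}
Z_a^Y(\phi,s)=Z_a^{Y'}(\phi,s)+\sum_{\eta\in\mathrm{Hom}_D(Y',D)}Z_{a-1}^{\ker\eta}(\phi_{\eta,s},s-1).
\end{equation}
Iterate \eqref{rec} until $a=0$ or $a>N$, choosing a basis of each $\ker\eta$ by Gaussian elimination. The terms of the resulting series have poles only at integers, of order at most $a$. For $s$ in a compact subset of $\CC-\ZZ$ there is an $i$ such that the sum of their absolute values is $\ll M^i\|\phi\|_i$ for all $M$ and all $\phi$ of level $M$.
\end{prop}

In particular Laurent coefficients may be computed term by term. If $\phi$ is a Schwartz function of further variables, then the estimate, applied to its derivatives, shows that $Z_a^Y(\phi,s)$ is a Schwartz function of them.

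\begin{proof}
We first show that for all $i$ and $C$ there is an $i'$ with
\begin{equation}\label{etabound}
\sum_{\eta}(1+\|\eta\|)^C\|\phi_{\eta,s}\|_i\ll M^{i'}\|\phi\|_{i'}.
\end{equation}
For the term $\eta=0$ use the usual formula that continues a Tate integral on a division algebra \cite[\S3.1]{WeilA}. It consists of two integrals over $|t|\ge1$ and at most two simple polar terms, at integers. Each satisfies the bound.

For $\eta\ne0$ the inner integral is $\widetilde\phi(t,\eta t^{-1},y')$, where $\widetilde\phi$ is a partial Fourier transform of $\phi^\natural$. The level of $\widetilde\phi$ is polynomial in $M$, and its norms are bounded by powers of $M$ times norms of $\phi$. Write $t=\tau t_0\delta$ with $\tau\in\RR_{>0}$, $t_0$ in a fixed compact set, and $\delta\in D^\times$. Put $\eta'=\eta\delta^{-1}$. Then $\delta$ and $\eta'$ are nonzero and lie in lattices whose denominators are polynomial in $M$. It remains to bound
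$$
\int_0^\infty\sum_{\delta,\eta'\neq 0}\frac{(1+\|\delta\|\|\eta'\|)^C}{\big((1+\tau\|\delta\|)(1+\|\eta'\|/\tau)\big)^{2A}}\,\tau^\sigma\frac{d\tau}{\tau}
$$
for $\sigma$ in a compact set and $A$ as large as we like. The product in the denominator is at least $\|\delta\|\|\eta'\|$. It is also $\gg M^{-O(1)}\max(\tau,\tau^{-1})$. Using each bound $A$ times gives \eqref{etabound}.

Now let $\mathrm{Re}(s)$ be large. The tuples contained in $Y'$ contribute $Z_a^{Y'}(\phi,s)$ to \eqref{Z}. Any other tuple is $G_a(F)$-equivalent to some $(e+x,y')$, where $x\in Y'$ and $y'$ is an independent $(a-1)$-tuple in $Y'$. This representative is unique up to the rational matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$. We unfold and apply \eqref{iwa} to $m^{-1}$. The result is the integral of
$$
\chi(t)\chi(m')|t|^{s+a-1}|m'|^{s-1}\sum_{y'}\sum_{x\in Y'}\phi^\natural\big(t(e+x+uy'),m'y'\big)
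$$
over $t\in D_\A^\times$, $m'\in G_{a-1}(\A)/G_{a-1}(F)$ and $u\in(D_\A/D)^{a-1}$. Apply Poisson summation in $x$, with dual variable $\eta$. The integral over $u$ keeps exactly the terms with $\eta(y')=0$. Rescaling $x$ by $t$ gives \eqref{rec}. The interchanges are justified by the estimate above and Lemma \ref{lem:est}.

The remaining claims follow by induction on $N$. The chosen basis of $\ker\eta$ has height polynomial in $M$ and $1+\|\eta\|$. So passing to this basis changes the level and the norms of $\phi_{\eta,s}$ by factors of the same kind, and \eqref{etabound} absorbs them.
\end{proof}

\section{Integrals of regularized theta functions}\label{sec:reg}

Let $v$ be a finite place, and write $\cS=\cS_v\otimes\cS^v$. Suppose $r\geq1$. For $f\in\cS_v$, $x'\in V_{0,v}^{r-1}$ and $w\in(R_{1,v}^\perp)^n$ put
$$
\pi(f)(x',w):=\int_{R_{1,v}^n}f\big((0,x'),w+y\big)\,dy.
$$
This is a test function for the space $W_1\cong R_1^\perp/R_1$. For $umh_1\in P_1(F_v)$ we have
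\begin{equation}\label{pi}
\pi(\omega(umh_1)f)=\chi(m)|m|^{n+p}\omega(h_1)\pi(f).
\end{equation}
Let $\cS_v^c$ be the space of $f$ with $\pi(\omega(h)f)=0$ for all $h\in H(F_v)$. If $r=0$ put $\cS^c_v:=\cS_v$. We call $f\in\cS$ \textbf{cuspidal} if it lies in $\cS_v^c\otimes\cS^v$ for some $v$. The next two lemmas are the regularization of \cite{KR,Ichino} in the form we need.

\begin{lem}\label{lem:hecke}
For almost all $v$ there is an $\alpha_v\in C_c^\infty(H(F_v))$ of integral $1$ such that $\omega(\alpha_v)\cS_v\subset\cS_v^c$.
\end{lem}

\begin{proof}
We may assume $r\ge1$. Take $v$ odd and such that all the data are unramified at $v$. Let $H^0$ be the neutral component of $H$. Choose a maximal $F_v$-split torus $T$ in $G_1\times H_1$ and a hyperspecial subgroup of $H^0(F_v)$ in good position with respect to $T$. Let $\delta_0$ be the modular character of a minimal parabolic subgroup between $T$ and $P_1$. Let $z\in T(F_v)$ be a uniformizer of $F_v$, viewed as a central element of $G_1(F_v)$.

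By \eqref{pi}, the function $h\mapsto\pi(\omega(h)f)$ on $H^0(F_v)$ lies in a normalized induced representation from $P_1\cap H^0$. On the inducing representation $z$ acts by the scalar
$$
\theta:=\chi(z)|z|^{n+p-s_1/2}.
$$
Let $\alpha$ be the spherical Hecke operator with Satake transform $\prod_{z'}(z'-\theta)$, where $z'$ runs over the conjugates of $z$ under the normalizer of $T$ in $H(F_v)$. Its image in the spherical Hecke algebra of the Levi subgroup is divisible by $z-\theta$. So $\alpha$ kills the induced representation, and $\pi(\omega(h)\omega(\alpha)f)=0$ for all $f$ and all $h\in H^0(F_v)$. If $H$ is disconnected, its other component contains a reflection normalizing $T$ and the hyperspecial subgroup. This reflection commutes with $\alpha$, so the vanishing holds for all $h\in H(F_v)$.

The integral of $\alpha$ is its eigenvalue on the trivial representation, namely $\prod_{z'}(\delta_0^{1/2}(z')-\theta)$. Since $z$ is dominant and $|z|<1$, assumption \eqref{range} gives
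$$
\delta_0^{1/2}(z')\ge\delta_0^{1/2}(z)=|z|^{s_1/2}>|\theta|.
$$
So the integral is nonzero, and we divide $\alpha$ by it.
\end{proof}

For $\xi\in J$ let $\Theta_{f,\xi}$ be the part of the sum $\Theta_f$ where $\mu(w)=\xi$.

\begin{lem}\label{lem:L1}
For cuspidal $f$, the norms of $\Theta_f$ and $\Theta_{f,\xi}$ in $L^1([H])$ are bounded by a continuous seminorm of $f$ that is independent of $\xi$.
\end{lem}

\begin{proof}
By reduction theory, every point of $[H]$ has a representative $tg$, with $g$ in a fixed compact set and $t=\diag(t_1,\dots,t_r)\in G_r(\A)$ for real $t_i\geq1$. In the split quadratic case we use the rational reflection exchanging $e_r$ and $e_{-r}$ to arrange $t_r\ge1$.

Write $w=w_0+\sum_i(e_iy_i+e_{-i}y_{-i})$ with $w_0\in W_r^n$ and $y_{\pm i}\in D^n$. Apply Poisson summation in $y_1,\dots,y_r$, with dual variables $\hat y_i$, and put $\zeta_i=(x_i,\hat y_i,y_{-i})$. Then
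$$
\Theta_f(tg)=|t|^{n+p}\sum_{w_0,\zeta_1,\dots,\zeta_r}\Phi_g(w_0,t_1\zeta_1,\dots,t_r\zeta_r),
$$
where $\Phi_g$ is a partial Fourier transform of $\omega(g)f$. By cuspidality the terms with $\zeta_1=0$ vanish. Translating by permutation matrices, so do the terms with any $\zeta_i=0$. Hence $\Theta_f(tg)$ is bounded by a seminorm of $f$ times any given negative power of $t_1\cdots t_r$. This proves the claim for $\Theta_f$.

Let $J^\vee$ be the $F$-dual of $J$. For $b\in J^\vee_\A$ put $f^b(x,w):=\psi(b(\mu(w)))f(x,w)$. The map $f\mapsto f^b$ commutes with $\omega$. It preserves cuspidality, because $\mu$ is constant on the cosets of $R_1^n$ in $(R_1^\perp)^n$. Now use
\begin{equation}\label{fourier}
\Theta_{f,\xi}=\int_{J^\vee\backslash J_\A^\vee}\Theta_{f^b}\,\psi(-b(\xi))\,db
\end{equation}
and the compactness of $J^\vee\backslash J^\vee_\A$.
\end{proof}

For arbitrary $f\in\cS$, and $v$ as in Lemma \ref{lem:hecke}, define continuous linear forms
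$$
E(f):=\int_{[H]}\Theta_{\omega(\alpha_v)f}(h)\,dh,\qquad E_\xi(f):=\int_{[H]}\Theta_{\omega(\alpha_v)f,\xi}(h)\,dh.
$$

\begin{prop}\label{prop:E}
The forms $E$ and $E_\xi$ are independent of $v$ and $\alpha_v$, and are $H(\A)$-invariant. They depend only on $\Theta_f$ and $\Theta_{f,\xi}$ respectively. If $\Theta_{f,\xi}$ is integrable, its integral is $E_\xi(f)$. Finally $E(f)=\sum_{\xi\in\Xi}E_\xi(f)$, and this sum converges absolutely.
\end{prop}

\begin{proof}
The integrands are obtained from $\Theta_f$ and $\Theta_{f,\xi}$ by averaging right translates against $\alpha_v$. Such averaging does not change the integral of an integrable function. So for $v\ne v'$ the definitions using $\alpha_v$ and $\alpha_{v'}$ both agree with the one using $\alpha_v\alpha_{v'}$. The first is invariant under $H(\A^v)$ and the second under $H(F_v)$.

The function $b\mapsto E(f^b)$ factors through a smooth function on a compact real torus. By \eqref{fourier} its Fourier coefficients are the $E_\xi(f)$. Evaluate its Fourier series at $0$.
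\end{proof}

\section{The contribution of the origin}\label{sec:origin}

\begin{thm}\label{thm:origin}
For all $f\in\cS$ one has $E_0(f)=c(f)$.
\end{thm}

If $r=0$ both sides equal $\meas([H])f(0)$, so assume $r\geq1$. For a totally isotropic subspace $R\subset W$ put
$$
\Theta_R(h):=\sum_{x\in V_0^r}\sum_{w\in R^n}\omega(h)f(x,w).
$$
Let $\Theta^\circ_R$ be the subsum over those $w$ that span $R$. Then
\begin{equation}\label{strata}
\Theta_{f,0}=\sum_R\Theta_R^\circ,\qquad\Theta_R=\sum_{R'\subset R}\Theta_{R'}^\circ,
\end{equation}
and $\Theta^\circ_{\gamma^{-1}R}(h)=\Theta_R^\circ(\gamma h)$ for $\gamma\in H(F)$.

\begin{lem}\label{lem:halves}
Let $f$ be cuspidal and $1\le a\le r$. If $V_0\neq0$ assume $a=r$. For every real $\sigma$, the integrals
$$
\int_{|m|\le1}\sup_{u}|\Theta^\circ_{R_a}(umh)|\,|m|^{-\sigma}dm,\qquad
\int_{|m|\ge1}\sup_{u}|\Theta_{R_a}(umh)|\,|m|^{-\sigma}dm
$$
are finite and locally bounded in $h$. Here $m\in[G_a]$ and $u\in U_a(\A)$.
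\end{lem}

\begin{proof}
The element $u$ fixes $R_a$ pointwise, so it multiplies the term indexed by $(x,w)$ by a phase depending only on $x$. Thus Lemma \ref{lem:est} applies to the first integral.

Let $\Phi(x,y)$, for $y\in M_{n\times a}(D_\A)$, be the Fourier transform of $\omega(h)f(x,w)$ in $w\in R_{a,\A}^n$. Poisson summation gives
$$
|\Theta_{R_a}(umh)|\le|m|^{n+p}\sum_{x,y}|\Phi(xm,ym)|.
$$
View $(x,y)$ as a linear map $R_a\to V_0\oplus D^n$. If it is not injective, write it as $(x'\gamma,y'\gamma)$, where $\gamma\in G_a(F)$ and $(x',y')$ kills $e_1$. Then $\Phi(xm,ym)$ is a multiple of the transform of $\omega(\gamma mh)f$ at $(x',y')$, which is zero by cuspidality. So only pairs of rank $a$ occur, and Lemma \ref{lem:est} applies again.
\end{proof}

\begin{lem}\label{lem:unfold}
Let $V_0=0$ and let $f$ be cuspidal. For $\mathrm{Re}(s)>a-1$ the integral
$$
\int_{[G_a]}\Theta^\circ_{R_a}(mh)|m|^{-s}dm
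$$
converges absolutely, with a bound locally uniform in $h$. For $0\leq b<a$ and $\mathrm{Re}(s)>b$ the same is true of
\begin{equation}\label{pole}
\int_{[G_a],\,|m|\ge1}\ \sum_{R\subset R_a,\ \dim R=b}\Theta_R^\circ(mh)|m|^{-s}dm,
\end{equation}
and \eqref{pole} equals $(s-b)^{-1}$ times a quantity independent of $s$.
\end{lem}

\begin{proof}
We use induction on $a$. The case $a=0$ is trivial. Unfold \eqref{pole} to the stabilizer of $R_b$ in $G_a$, and write $m=u\diag(m_1,m_2)g$ with $m_1\in G_b(\A)$, $m_2\in G_{a-b}(\A)$ and $g\in K_a$. The function $\Theta^\circ_{R_b}$ is left invariant under $u$ and $m_2$. Up to a constant we obtain
$$
\int_{K_a}\int_{[G_b]}\Theta^\circ_{R_b}(m_1gh)|m_1|^{b-a-s}\int_{[G_{a-b}],\,|m_2|\ge|m_1|^{-1}}|m_2|^{b-s}\,dm_2\,dm_1\,dg.
$$
For $\mathrm{Re}(s)>b$ the innermost integral is a constant times $|m_1|^{s-b}/(s-b)$. What remains is the integral of $\Theta^\circ_{R_b}(m_1gh)|m_1|^{-a}$. It converges absolutely by induction, since $a>b-1$. The same computation with absolute values justifies the unfolding. This proves the claims about \eqref{pole}.

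For the first claim, use Lemma \ref{lem:halves} on $|m|\le1$. On $|m|\ge1$ write $\Theta^\circ_{R_a}=\Theta_{R_a}-\sum_{R\subsetneq R_a}\Theta_R^\circ$, and use Lemma \ref{lem:halves} and what we have just proved.
\end{proof}

When $V_0\ne0$ the smaller isotropic subspaces can be removed altogether.

\begin{lem}\label{lem:aniso}
Let $V_0\ne0$. There are a place $v'$ and a compact subgroup $K'\subset H(F_{v'})$ such that $\Theta_R^\circ=0$ whenever $f$ is $K'$-invariant and $\dim R<r$.
\end{lem}

\begin{proof}
By the Hasse--Minkowski theorem the form $Q_0$ on $V_0$ is anisotropic at some place $v'$. We first find a maximal compact subgroup of $\SL_2(F_{v'})$ that fixes no nonzero vector in $\cS(V_{0,v'})$. If $v'$ is real take $\mathrm{SO}(2)$. Its weights have absolute value at least $p$, because $Q_0$ is definite.

Let $v'$ be finite, with ring of integers $\OO$. There is a $t\in F_{v'}^\times$ for which the Weil index $\gamma(tQ_0)=\chi_{v'}(t)\gamma(Q_0)$ is not $1$. This is clear if $\chi_{v'}\neq1$. Otherwise $Q_0$ is the norm form of the quaternion division algebra, whose index is $-1$.

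Suppose that $\varphi\neq0$ is fixed by $\SL_2(\OO)$ in the Weil representation of $tQ_0$. Invariance under upper unipotent matrices shows that $\varphi$ is supported on $\Lambda=\{x:\psi(tQ_0(x)\OO)=1\}$. This is a lattice, since $Q_0$ is anisotropic \cite[91:1]{OM}. So the Fourier kernel is $1$ on $\Lambda\times\Lambda$. Invariance under the Weyl element now gives $\varphi=\gamma(tQ_0)\int\varphi$ on $\Lambda$. Hence $\gamma(tQ_0)\meas(\Lambda)=1$, a contradiction. Scaling $Q_0$ by $t$ amounts to conjugating by a diagonal similitude, so a conjugate of $\SL_2(\OO)$ has the required property.

Let $K'$ be $\mathrm U(r)$ in the real case, and the corresponding conjugate of $\mathrm{Sp}_{2r}(\OO)$ in the finite case. Let $a<r$. The subgroup of $K'$ acting only on the plane spanned by $e_{\pm r}$ fixes $R_a$ pointwise. Thus $f(\cdot,w)=0$ for every adelic $w$ with $w_{v'}\in R_{a,v'}^n$. Since $K'$ is transitive on isotropic subspaces of dimension $a$, the same holds whenever $w_{v'}$ spans such a subspace. This kills every term of $\Theta^\circ_R$.
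\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
Both sides are unchanged by averaging $f$ over $K$, so let $f$ be $K$-invariant. Call $f$ \textbf{good} if it is cuspidal and if, when $V_0\neq0$, it also satisfies $\Theta^\circ_R=0$ for $\dim R<r$. We first treat good $f$, in three cases.

Suppose $V_0\neq0$. Then $\Theta^\circ_{R_r}=\Theta_{R_r}$, so by Lemma \ref{lem:halves} the integral
$$
\int_{P_r(F)\backslash H(\A)}\Theta^\circ_{R_r}(h)\exp(-z\tau_r(h))\,dh
$$
converges absolutely for all $z$. By \eqref{strata} its value at $z=0$ is $E_0(f)$. Integration over $[U_r]$ keeps the terms in which $x$ has Gram matrix zero. As $V_0$ is anisotropic, this forces $x=0$. So the integral equals $\kappa_rZ_r(f_r,s_r-p+z)$, and $E_0(f)=c(f)$.

Suppose $V_0=0$ and $W$ is not split quadratic. Put $\Theta^{(a)}:=\sum_{\dim R=a}\Theta_R^\circ$. The function $\Theta^\circ_{R_a}$ is left invariant under $U_a(\A)H_a(\A)$. Since $s_a>a-1$ for $a\geq1$, Lemma \ref{lem:unfold} allows us to unfold:
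\begin{equation}\label{aterm}
\int_{[H]}\Theta^{(a)}(h)\,dh=\kappa_a\int_{[G_a]}\Theta^\circ_{R_a}(m)|m|^{-s_a}dm=\kappa_aZ_a(f_a,s_a).
\end{equation}
The lemma also shows that $Z_a(f_a,s)$ is holomorphic at $s_a$. Now sum over $a$.

Suppose $W$ is split quadratic. Then \eqref{aterm} holds for $a\le r-2$, and we treat the last two terms together. Introduce the absolutely convergent sum
$$
\Delta(h):=\sum_{\gamma\in(P_{r-1}\cap P_r)(F)\backslash H(F)}\one_{\tau_r(\gamma h)\geq0}\,\Theta^\circ_{R_{r-1}}(\gamma h).
$$
The integral of $\Theta^{(r)}+\Delta$ unfolds to the value at $s=r-1$ of
$$
\kappa_r\int_{[G_r]}\Big(\Theta^\circ_{R_r}(m)+\one_{|m|\ge1}\sum_{R\subset R_r,\ \dim R=r-1}\Theta_R^\circ(m)\Big)|m|^{-s}dm.
$$
On $|m|\geq1$ the expression in parentheses is $\Theta_{R_r}$ minus the terms of dimension at most $r-2$. By Lemmas \ref{lem:halves} and \ref{lem:unfold} the integral therefore converges absolutely for $\mathrm{Re}(s)>r-2$. It differs from $\kappa_rZ_r(f_r,s)$ by a constant multiple of $(s-r+1)^{-1}$. So $Z_r(f_r,s)$ has at most a simple pole at $s_r=r-1$, and the value we want is $\kappa_r\CT_{s=s_r}Z_r(f_r,s)$.

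Exactly two maximal isotropic subspaces contain $R_{r-1}$, and a reflection in $H_{r-1}(F)$ exchanges them. So when we unfold $\Theta^{(r-1)}-\Delta$ to $P_{r-1}(F)\backslash H(\A)$, the function $\Theta^\circ_{R_{r-1}}$ appears with the weight
$$
1-\one_{\log|m|+\lambda\ge0}-\one_{\log|m|-\lambda\ge0}.
$$
For fixed $m$ this weight does not change sign, and its integral over $[H_{r-1}]$ is $-\kappa_{r-1}\log|m|$. By Lemma \ref{lem:unfold} the unfolded integral converges absolutely. It equals $\kappa_{r-1}$ times the derivative of $Z_{r-1}(f_{r-1},s)$ at $s_{r-1}$, which is the term $a=r-1$ of \eqref{c}. The theorem is now proved for good $f$.

Finally let $f$ be any $K$-invariant function. Let $f'$ be obtained from $f$ by applying $\omega(\alpha_v)$, then averaging over $K'$ if $V_0\ne0$, and then averaging over $K$. Then $f'$ is good. Also $f'=\omega(\beta)f$ for a compactly supported, left $K$-invariant measure $\beta$ of mass $1$, so $E_0(f')=E_0(f)$.

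Let $a$ be such that $\kappa_a(z)\neq 0$. The functional $f\mapsto Z_a(f(0,\cdot),s-p)$ transforms under $P_a(\A)$ by $|m|^s$. Hence
$$
Z_a(f'_a,s_a-p+z)=\beta_a(z)Z_a(f_a,s_a-p+z),\qquad\beta_a(z):=\int\exp\big((s_a+z)\tau_a(h)\big)\,d\beta(h).
$$
The function $\beta_a$ is entire. Since $|m|^{s_a}$ is the modular character, we have $\int_K\exp(s_a\tau_a(gh))dg=1$ for all $h$, and so $\beta_a(0)=1$. It follows that each function in \eqref{c} has at most a simple pole at $z=0$, with the same residue $\varrho_a$ for $f$ as for $f'$. Moreover
$$
c(f')-c(f)=\sum_a\beta_a'(0)\varrho_a.
$$
The same identity for $f'$ and $f'':=\omega(\beta)f'$ shows that the right side equals $c(f'')-c(f')=E_0(f'')-E_0(f')=0$. Therefore $c(f)=c(f')=E_0(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\xi\in\Xi$ have rank $j$. Choose $\gamma\in\GL_n(D)$ with $\gamma^*\xi\gamma=\diag(\xi_1,0)$, where $\xi_1$ is invertible of size $j$. Choose $w^1\in W^j$ with Gram matrix $\xi_1$. If $W$ is symplectic we take $w^1$ to have the same span as $e_{\pm1},\dots,e_{\pm j/2}$.

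Let $W_\xi$ be the orthogonal complement of $w^1$. Its isometry group $H_\xi$ is the stabilizer of $w^1$. The data $(W_\xi,n-j,V_0)$ again satisfy \eqref{range}, and $\cS_\xi$ is their space of test functions. Define an $H_\xi(\A)$-equivariant map $\cS\to\cS_\xi$ by
$$
\res_\xi f(x',w'):=\sum_{x''\in V_0^{j/2}}f\big((x'',x'),(w^1,w')\gamma^{-1}\big).
$$
If $V_0=0$ this is just restriction.

By Witt's theorem, over each $F_v$ and over almost all rings of integers, $h\mapsto h^{-1}w^1$ identifies $H_\xi(\A)\backslash H(\A)$ with the adelic points of the closed subvariety of $W^j$ of tuples with Gram matrix $\xi_1$. Choose a section $\varsigma=\prod_v\varsigma_v$ of the quotient map. We take each $\varsigma_v$ measurable and bounded on compact sets. At almost all places we take it integral on integral points. At infinite places we take it semialgebraic, hence of polynomial growth. Fix a Haar measure on $H_\xi(\A)$, of mass $1$ if $H_\xi$ is trivial, and put
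\begin{equation}\label{dxi}
d_\xi f:=\int_{H_\xi(\A)\backslash H(\A)}\res_\xi\big(\omega(\varsigma(y))f\big)\,dy.
\end{equation}
The integrand vanishes unless the finite part of $y$ lies in a compact set, so it has a fixed level. Its seminorms decrease rapidly in $y_\infty$, because $f$ is a Schwartz function and the Weil representation has moderate growth. So \eqref{dxi} converges absolutely in $\cS_\xi$. If $j=k$, then $\cS_\xi=\CC$ and $c(d_\xi f)=I(f)(\xi)$.

\begin{prop}\label{prop:descent}
For $\xi\in\Xi$ and $f\in\cS$ one has $E_\xi(f)=c(d_\xi f)$. In particular $c(d_\xi f)$ does not depend on the choices made above.
\end{prop}

\begin{proof}
By Theorem \ref{thm:origin}, the form $c$ on $\cS_\xi$ is continuous and $H_\xi(\A)$-invariant. Thus
$$
c(d_\xi f)=\int_{H_\xi(\A)\backslash H(\A)}c\big(\res_\xi(\omega(h)f)\big)\,dh,
$$
and both sides of the asserted identity are $H(\A)$-invariant in $f$.

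Choose $v$ such that Lemma \ref{lem:hecke} applies to $H_\xi$. The representation
$$
\mathcal T:=\cS(V_{0,v}^{j/2})\otimes(\cS_{\xi,v}/\cS_{\xi,v}^c)
$$
of $H_\xi(F_v)$ is killed by a function of integral $1$, so its coinvariants vanish. Restricting to the closed set $H(F_v)\cdot(w^1,W_{\xi,v}^{n-j})\gamma^{-1}$ and passing to the quotient gives a surjection from $\cS_v$ onto the compact induction of $\mathcal T$ to $H(F_v)$. Let $\cS_v^\sharp$ be its kernel. Both groups are unimodular, so the induced representation also has no coinvariants. Therefore $\cS_v$ is spanned by $\cS_v^\sharp$ and the functions $\omega(h)\varphi-\varphi$. By invariance we may assume $f\in\cS_v^\sharp\otimes\cS^v$.

For such $f$, the function $f^h:=\res_\xi(\omega(h)f)$ is cuspidal for every $h\in H(\A)$. By Witt's theorem, the tuples with $\mu(w)=\xi$ are exactly the $\delta^{-1}(w^1,w')\gamma^{-1}$, where $\delta\in H_\xi(F)\backslash H(F)$ and $w'\in W_\xi^{n-j}$ has Gram matrix $0$. Hence
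$$
\int_{[H]}\Theta_{f,\xi}(h)\,dh=\int_{H_\xi(\A)\backslash H(\A)}\int_{[H_\xi]}\Theta_{f^h,0}(h')\,dh'\,dh.
$$
The right side converges absolutely, by Lemma \ref{lem:L1} and the absolute convergence of \eqref{dxi}. So $\Theta_{f,\xi}$ is integrable, and the left side is $E_\xi(f)$ by Proposition \ref{prop:E}. The inner integral on the right is $c(f^h)$ by Theorem \ref{thm:origin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in type I]
By Propositions \ref{prop:E} and \ref{prop:descent}, the sums converge absolutely and the two sides are $E(f)$ and $E(\cF f)$. Poisson summation on $W$ gives $\Theta_{\cF f}=\Theta_f$. So $E(\cF f)=E(f)$.
\end{proof}

\section{Square matrices}\label{sec:II}

Now let the data be of type II, so that $\omega(h)f(x,y)=f(xh,h^{-1}y)$ and $n\geq k$. For $a+b=k$ let $R_a\subset D^k$ be the span of the first $a$ basis vectors. Its stabilizer is $P_a=U_a(G_a\times G_b)$. Let $K$ be a maximal compact subgroup of $H(\A)$, of measure $1$. Define $\kappa_a$ by
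$$
d\big(u\diag(m',m)g\big)=\kappa_a|m'|^{-b}|m|^a\,du\,dm'\,dm\,dg.
$$
For $x'\in M_{n\times a}(D_\A)$ and $x\in M_{n\times b}(D_\A)$ put
\begin{align*}
f_a(x',x)&:=\int_K\int_{M_{a\times n}(D_\A)}\omega(g)f\Big((0\ \ x),\binom y0\Big)\psi_D(\tr x'y)\,dy\,dg,\\
\mathcal Z_a(f,z)&:=\kappa_a\int_{[G_a\times G_b]}\sum_{\substack{\rk x'=a\\ \rk x=b}}f_a(x'm',xm)|m'|^{n-b+z}|m|^{a+z}\,dm'\,dm.
\end{align*}
The last integral converges for $\mathrm{Re}(z)$ large. In each of its two variables it is a Koecher zeta function for the opposite algebra of $D$. So Proposition \ref{prop:koecher} continues it and expands it. We define
\begin{equation}\label{cII}
c(f):=\sum_{a=0}^k\CT_{z=0}\mathcal Z_a(f,z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} in type II]
We follow the three steps used in type I.

\emph{Regularization.} Define $\cS_v^c$ by two conditions on every translate $\omega(h)f$. Its integral over the first row of $y$ vanishes when the first column of $x$ is zero. Its integral over the first column of $x$ vanishes when the first row of $y$ is zero. The proof of Lemma \ref{lem:hecke} applies to the first condition with $s_1=k-1$, and by transposition to the second. We take for $\alpha_v$ the product of the two Hecke operators.

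In Lemma \ref{lem:L1} the $t_1,\dots,t_k$ are now arbitrary positive numbers. Apply Poisson summation in the $i$th row of $y$ if $t_i\geq1$, and in the $i$th column of $x$ if $t_i<1$. In either case the variables with index $i$ are dilated by $\max(t_i,t_i^{-1})$, and the terms where they all vanish are zero. So for cuspidal $f$ the functions $\Theta_f$ and $\Theta_{f,\xi}$ decay faster than any power of $\prod_i\max(t_i,t_i^{-1})$. Lemma \ref{lem:L1} and Proposition \ref{prop:E} follow.

\emph{The origin.} Let $f$ be cuspidal. Group the pairs with $xy=0$ according to $R=\ker x$. Then $y$ runs over all of $R^n$. Apply Poisson summation in $y$. As in Lemma \ref{lem:halves}, only injective dual variables $x':R\to D^n$ contribute. Unfolding gives
\begin{equation}\label{IIorigin}
\int_{[H]}\Theta_{f,0}(h)|h|^z\,dh=\sum_{a=0}^k\mathcal Z_a(f,z)
\end{equation}
for $\mathrm{Re}(z)$ large. The left side is entire, so this holds for all $z$.

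For arbitrary $f$ and large $\mathrm{Re}(z)$, the expression $\mathcal Z_a(f,z)$ is an integral over $P_a(F)\backslash H(\A)$ against $|h|^z$. Hence $\mathcal Z_a(\omega(\alpha_v)f,z)$ is $\mathcal Z_a(f,z)$ times $\int\alpha_v(h)|h|^{-z}dh$. This factor is entire, is independent of $a$, and equals $1$ at $z=0$. Applying \eqref{IIorigin} to $\omega(\alpha_v)f$, we see that $\sum_a\mathcal Z_a(f,z)$ is holomorphic at $0$, with value $E_0(f)$. So $E_0=c$.

\emph{Descent.} Let $\xi$ have rank $j$. After changing coordinates by $\GL_n(D)\times\GL_n(D)$ we have $\xi=\diag(1_j,0)$. Choose $w^1=(x^1,y^1)\in W^j$ with $x^1y^1=1_j$. The group $H$ is transitive on such pairs, and the stabilizer is $H_\xi\cong\GL_{k-j}(D)$. Put $W_\xi:=\{(x,y)\in W:xy^1=0,\ x^1y=0\}$. Define $\res_\xi$ by restriction to $(w^1,W_\xi^{n-j})$ in the new coordinates, and define $d_\xi$ by \eqref{dxi}. The proof of Proposition \ref{prop:descent} and the end of \S\ref{sec:proof} now apply unchanged.
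\end{proof}

\section{The Schwartz space $\cS(X(\A))$}\label{sec:schwartz}

In this section $V_0=0$ and the data are of either type. For $B\in\RR_{>0}$ put $f_B(w):=f(w/B)$, and let $|B|=B^{[D:\QQ]}$. Set
$$
(N,N_a):=\begin{cases}(nk,\ as_a)&\text{in type I},\\(2nk,\ 2a(k-a))&\text{in type II}.\end{cases}
$$
We have $Z_a(\phi_B,s)=|B|^{as}Z_a(\phi,s)$ and $\mathcal Z_a(f_B,z)=|B|^{2a(k-a)+(k-2a)z}\mathcal Z_a(f,z)$. Therefore
\begin{equation}\label{scale}
c(f_B)=\sum_a|B|^{N_a}q_a(f,\log B),\qquad\cF_X(f_B)=|B|^N(\cF_Xf)_{1/B},
\end{equation}
where the $q_a(f,\cdot)$ are polynomials read off from the Laurent expansions in \eqref{c} or \eqref{cII}. Since $N_a\le k^2/2$, we have $N_a<N/2$ if $0<k<n$.

Assume now that $k<n$, and let $v$ be as in Theorem \ref{thm:local}. Call a tuple $w$ over $F_v$ \textbf{generating} if it generates the $D_v$-module $W_v$ in type I, or if $x$ is injective and $y$ is surjective in type II. The generating $n$-tuples are those with $\mu(w)\in X^\circ(F_v)$, and each nonempty fiber over $X^\circ(F_v)$ is one free $H(F_v)$-orbit. For any generating tuple, $h\mapsto h^{-1}w$ is a closed embedding of $H$. So the integral of a Schwartz function over the orbit converges, and it does so locally uniformly in $w$.

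\begin{lem}\label{lem:ker}
If $I_v(f)=0$, then $I_v(\cF_if)=0$.
\end{lem}

\begin{proof}
Write $w=(w',w_i)$. Since $n-1\ge k$, the tuples for which $w'$ is already generating are dense. For such a tuple the function $(h,y)\mapsto f(h^{-1}w',h^{-1}y)$ is integrable on $H(F_v)\times W_v$. Its integral over $h$ vanishes for every $y$. Take the Fourier transform in $y$ and apply Fubini's theorem to get $I_v(\cF_if)(\mu(w))=0$. The lemma follows by continuity.
\end{proof}

\begin{prop}\label{prop:ker}
If $f=f_v\otimes f^v$ and $I_v(f_v)=0$, then $c(d_\xi f)=0$ for all $\xi\in\Xi$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial. Let $\xi\ne0$. Then $d_\xi f$ factors in the same way as $f$. Integrating its $v$-component over the $H_\xi(F_v)$-orbit of a generating tuple $w'$ gives the integral of $f_v$ over the $H(F_v)$-orbit of the generating tuple determined by $(w^1,w')$. This is zero. So $c(d_\xi f)=0$ by induction.

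By Lemma \ref{lem:ker}, the same argument applies to $f_B$ and to $\cF_X(f_B)$. For $f_B$, Theorem \ref{thm:main} therefore reduces to $c(f_B)=c(\cF_X(f_B))$. By \eqref{scale} this says
$$
\sum_a|B|^{N_a}q_a(f,\log B)=\sum_a|B|^{N-N_a}q_a(\cF_Xf,-\log B)
$$
for all $B>0$. The exponents on the left are less than $N/2$, and those on the right are greater. So both sides vanish identically. Taking $B=1$ gives $c(f)=0$, which is the case $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The space $\cS$ is the algebraic restricted tensor product of the $\cS_v$, where $v$ runs over the finite places and the set of infinite places. The map $I$ is the tensor product of the $I_v$, and $I_v$ is nonzero on the characteristic function of the integral points. So $\ker I$ is the sum of the spaces $\ker I_v\otimes\cS^v$. Part (1) now follows from Lemma \ref{lem:ker} and Proposition \ref{prop:ker}.

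For (2), choose $\varphi\in C_c^\infty(J_v)$ supported in the given neighborhood, with $\varphi(\xi)=1$. Put $f':=((\varphi\circ\mu)f_v)\otimes f^v$. Then $\Theta_{f',\xi}=\Theta_{f,\xi}$, so $c(d_\xi f')=c(d_\xi f)$ by Propositions \ref{prop:E} and \ref{prop:descent}. On the other hand $I_v(f'_v)=\varphi I_v(f_v)=0$, so $c(d_\xi f')=0$ by Proposition \ref{prop:ker}.
\end{proof}

\section{The case of quadrics}\label{sec:quadrics}

Let $W$ be the symplectic plane and $n=\ell+1$. In this section $V_i$, $X_i$, $c_i$, $d_{\ell,i}$, $\kappa$ and the measures are those of \cite{Getz}, and we write $I^{\mathrm G}$ for the operator called $I$ there. In particular $V_i$ is the sum of $V_0$ and $i$ hyperbolic planes, and $\kappa_1=1$.

Apply the partial Fourier transform of \cite[Lemma 3.2]{Getz} in each hyperbolic plane of $V_\ell$. Then apply in each plane the rotation taking $(0,1)$ to $e_1$. This identifies the representation of $\SL_2(\A)$ on $\cS(V_\ell(\A)\oplus\A^2)$ with $(\omega,\cS)$. The transform $\cF_{X_\ell}$ becomes $\cF_n$, and $d_{\ell,i}$ becomes restriction to $w_{i+2}=\dots=w_n=0$.

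\begin{prop}
In this case the left side of Theorem \ref{thm:main} is
\begin{equation}\label{getz}
\sum_{i=0}^\ell\Big(c_i(d_{\ell,i}f)+\sum_{\zeta\in X_i^\circ(F)}I^{\mathrm G}(d_{\ell,i}f)(\zeta)\Big)+\kappa f(0).
\end{equation}
\end{prop}

\begin{proof}
Write points of $V_i$ as $(x,y_-,\eta)\in V_0\oplus F^i\oplus F^i$. Every nonzero $\xi\in\Xi$ has rank $2$. The sum of the corresponding $I(f)(\xi)$ is the integral over $[H]$ of the part of $\Theta_f$ in which $w$ spans $W$. Group these $w$ by the largest $i$ with $w_{i+1}\neq0$, and unfold so that $w_{i+1}=e_1$. Then $(w_1,\dots,w_i)=e_1y+e_{-1}y_-$ with $y_-\ne0$. The unfolded integral converges absolutely, since the torus dilates the nonzero variables $w_{i+1}$ and $y_-$ in opposite directions, as in the proof of \eqref{etabound}. Poisson summation in $y$ and integration over $[U_1]$ give the sum of $I^{\mathrm G}(d_{\ell,i}f)$ over the points of $X_i(F)$ with $y_-\neq0$.

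The term $\xi=0$ is $\kappa f(0)+\CT_{s=2-p}Z_1(f_1,s)$. Expand it by \eqref{rec}. The step with $N=i+1$ produces a sum over $\eta\in F^i$ of integrals against $\chi(t)|t|^{s-i}$. At $s=2-p$ the exponent is $2-\dim V_i/2$. The term $\eta=0$ gives $c_i(d_{\ell,i}f)$, by the definition of $c_i$. By the Iwasawa decomposition, the terms $\eta\neq0$ give the sum of $I^{\mathrm G}(d_{\ell,i}f)$ over the points $(0,0,\eta)$. Since $V_0$ is anisotropic, these are all the points of $X_i^\circ(F)$ with $y_-=0$.
\end{proof}

Thus we recover \cite[Theorem 1.1]{Getz}, with one amendment. In the arXiv version that we consulted the sum starts at $i=1$. The set $X_0^\circ(F)$ is empty, but the constant $c_0(d_{\ell,0}f)$ has to be included. It is produced by the case $i=0$ of \cite[Theorem 4.1]{Getz}. For $V_0=0$ it equals $\kappa\int_{\A^2}d_{\ell,0}f$; compare the two terms involving $d_1$ and $d_1'$ in \cite[Theorem 1.2]{Hsu}.

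\section{Application to summation over matrices of bounded rank}\label{sec:app}

Assume $V_0=0$, and keep the notation of \eqref{scale}. Once the boundary terms are included, the sum over $X$ of a dilated test function has a finite asymptotic expansion.

\begin{cor}
Let $f\in\cS$ and $A>0$. For $B\geq1$,
$$
\sum_{\xi\in\Xi^\circ}I(f_B)(\xi)+\sum_{\xi\in\Xi-\Xi^\circ}c(d_\xi f_B)=\sum_a|B|^{N-N_a}q_a(\cF_Xf,-\log B)+O_{f,A}(B^{-A}).
$$
\end{cor}

\begin{proof}
Put $\varphi=\cF_Xf$. By Theorem \ref{thm:main} and \eqref{scale}, the error is $|B|^N\sum_{\xi\neq0}E_\xi(\varphi_{1/B})$. Only $\xi$ in a fixed lattice contribute. For a positive integer $i$ let $Q(\xi)=\|\xi\|^{2i}$, using a Euclidean norm on $J\otimes_\QQ\RR$. Since $E_\xi$ depends only on the restriction of a function to $\mu^{-1}(\xi)$,
$$
Q(B^2\xi)E_\xi(\varphi_{1/B})=E_\xi\big(((Q\circ\mu)\varphi)_{1/B}\big).
$$
By Lemma \ref{lem:L1} the right side is $O_{f,i}(B^C)$, uniformly in $\xi$, with $C$ independent of $i$. Take $i$ large and sum over $\xi$.
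\end{proof}

For example, take type II with $D=F=\QQ$ and $k<n$. Let $f$ be the product of $f_\infty$ and the characteristic function of the integral points, and give $\GL_k(\widehat\ZZ)$ measure $1$. Then the first sum in the corollary is
$$
\sum_{\xi\in M_n(\ZZ),\ \rk\xi=k}\mathbf d(\xi)\,I_\infty(f_\infty)\Big(\frac{\xi}{B^2}\Big),
$$
where $\mathbf d(\xi)$ is the number of lattices between $\xi\ZZ^n$ and $\xi\QQ^n\cap\ZZ^n$. This is a smooth count of integer matrices of rank $k$, weighted by a divisor function. The corollary says that after the terms of lower rank are added, only the powers $B^{2nk-2a(k-a)}$ remain, multiplied by polynomials in $\log B$.

\end{document}
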